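\documentclass{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\bddlin}{\mathscr{L}}
\newcommand{\kernel}{\mathsf{N}}
\newcommand{\range}{\mathsf{R}}
\newcommand{\domain}{\mathsf{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Sneiberg}{{\v{S}}ne{\u\i}berg}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Stability of the $H^{\infty}$-calculus by a parametrix]{Stability in $p$ of the $H^{\infty}$-calculus \\ by a parametrix for first-order systems}
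\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Hyt\"onen and McIntosh that $R$-bisectoriality of a first-order system $AD$ passes, with the same angle, from one $L^p$ to all nearby $L^q$. A truncation argument extrapolates the invertibility of a single bounded operator, and an explicit formula then recovers all the resolvents from its inverse. This replaces the Calder\'on--Zygmund analysis of the original proof, as well as the complex interpolation theory used there and in the later approach of Auscher and Stahlhut. The argument needs only bisectoriality in the initial space.
\end{abstract}

\maketitle

\section{Introduction}

For $\omega\in[0,\pi/2)$, let $S_\omega:=\{z\in\C;\abs{\arg(\pm z)}\leq\omega\}\cup\{0\}$. A closed operator $\mathcal{A}$ in $L^q$, $1<q<\infty$, is \emph{bisectorial} of angle $\omega$ when $\sigma(\mathcal{A})\subseteq S_\omega$ and each of the families
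\begin{equation*}
  \{(I+\tau\mathcal{A})^{-1};\ \tau\notin S_{\omega'}\},\qquad\omega<\omega'<\pi/2,
\end{equation*}
is bounded. It is \emph{$R$-bisectorial} of angle $\omega$ when each of them is \emph{$R$-bounded}, which means that
\begin{equation}\label{eq:R}
  \BNorm{\Big(\sum_k\abs{T_kf_k}^2\Big)^{1/2}}{q}\leq C\BNorm{\Big(\sum_k\abs{f_k}^2\Big)^{1/2}}{q}
\end{equation}
for all finite sequences of operators $T_k$ in the family and functions $f_k$. The best $C$ is the \emph{$R$-bound}. By Khintchine's inequality, this agrees with the definition by random signs, and a single bounded operator forms an $R$-bounded family. Finally, $\mathcal{A}$ has a \emph{bounded $H^\infty$-calculus} of angle $\omega$ if, for every $\omega'>\omega$, the Cauchy integrals $\psi(\mathcal{A})$ obey $\Norm{\psi(\mathcal{A})}{}\lesssim\Norm{\psi}{\infty}$ for all bounded holomorphic $\psi$ on the interior of $S_{\omega'}$ with power decay at $0$ and $\infty$.

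Our operators are the products $AD$ of a bounded measurable matrix $A$ and a constant-coefficient first-order system $D$, which come from the first-order approach to the Kato square root problem \cite{AAM,AKM}. For these, Hyt\"onen, McIntosh and Portal \cite{HMP} derived a bounded $H^\infty$-calculus from $R$-bisectoriality on an open interval of exponents. Hyt\"onen and McIntosh \cite{HM} then showed that $R$-bisectoriality at one exponent spreads to such an interval. The purpose of this paper is a simpler proof of their theorem.

The proof in \cite{HM} first moves the splitting into kernel and range to nearby exponents, by the stability theorems of \Sneiberg{} \cite{Sneiberg} and Kalton and Mitrea \cite{KalMit} for complex interpolation scales. It then obtains weak-type bounds below $p$ from a Calder\'on--Zygmund decomposition of Sobolev functions and the Blunck--Kunstmann method, and reaches the exponents above $p$ by duality and similarity. Auscher and Stahlhut \cite[Proposition~4.5]{AS} found a much shorter route: they apply the quantitative form of the same stability theorems to $(I+\tau_kAD)_k$, on an interpolation scale of sequence-valued graph spaces depending on the $\tau_k\notin S_{\omega'}$. The interval so obtained depends on the $R$-bound of the resolvents outside $S_{\omega'}$, which need not stay bounded as $\omega'\downarrow\omega$. That argument therefore provides, for each $\omega'>\omega$, an interval on which the angle is at most $\omega'$. This is enough for the $H^\infty$-calculus in $L^p$ itself, but the theorem of \cite{HM} asserts more, namely one interval on which the angle is $\omega$.

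We prove the full statement without interpolation spaces, abstract stability theorems or weak-type estimates. Only one operator is extrapolated, namely
\begin{equation*}
  W:=\proj^0+A\proj^1,
\end{equation*}
where $\proj^0$ and $\proj^1$ project onto the kernel and the closed range of $D$. It acts on $L^p$ itself and contains no parameter, so that a truncation of functions at height $\lambda$ does the job, and the angle never enters. From $W^{-1}$, a Neumann series produces an inverse of $I+\tau AD$ up to a smoothing error, and the error is controlled pointwise by a convolution. The extrapolation rests on three textbook facts: Mihlin's theorem, Khintchine's inequality, and the kernel--range splitting for sectorial operators in reflexive spaces. The final passage to the $H^\infty$-calculus is quoted from \cite{HMP}, just as in \cite{HM} and \cite{AS}.

Several of the ideas have a history. That the kernel--range splitting governs the admissible exponents is a theme of \cite{HM} and \cite[Section~5]{AS}. For accretive coefficients, Frey, McIntosh and Portal \cite{FMP} express such splittings by the invertibility of compressed multiplication operators, treat high and low frequencies separately, and dispense with $R$-boundedness assumptions by means of tent spaces. Lemma~\ref{lem:extrap} is a known case of \Sneiberg-type stability (see \cite{Sneiberg}, and \cite{Zafran} for the real method); our proof combines Marcinkiewicz' truncation with the absorption step of Gehring's lemma \cite{Gehring}. In Lemma~\ref{lem:kernel}, the commutator argument is the usual one behind off-diagonal estimates \cite{AAM,AKM}. Its combination with smoothing on both sides is borrowed from work on the $p$-independence of spectra, such as \cite{Arendt,HV}.

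The results are stated in the next section. We deal with $W$ in Section~\ref{sec:W} and with the resolvents in Section~\ref{sec:res}, and conclude in Section~\ref{sec:end}.

\section{Set-up and main results}

Throughout, $L^q:=L^q(\R^n;\C^N)$, and the exponents $p,q$ lie in $(1,\infty)$. By a \emph{Mihlin symbol} we mean a smooth scalar or matrix function $m$ on $\R^n\setminus\{0\}$ with $\abs{\partial^\alpha m(\xi)}\lesssim_\alpha\abs{\xi}^{-\abs{\alpha}}$ for all $\alpha$. Mihlin's theorem for Hilbert space valued functions \cite[Theorem~6.1.6]{BL}, applied to the diagonal symbol $(m(t_k\xi))_k$, says that for such an $m$
\begin{equation*}\tag{M}\label{eq:M}
  \text{the multipliers with symbols $m(t\xi)$, $t>0$, are $R$-bounded in every $L^q$.}
\end{equation*}

\subsection{The operator $D$}
Let
\begin{equation*}\tag{D0}\label{eq:D0}
  D=-i\sum_{j=1}^n\hat D_j\partial_j,\qquad \hat D(\xi)=\sum_{j=1}^n\hat D_j\xi_j,\qquad\hat D_j\in\bddlin(\C^N).
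\end{equation*}
On $\domain_q(D):=\{u\in L^q;Du\in L^q\}$ this is a closed operator, with kernel $\kernel_q(D)$ and range $\range_q(D)$. Cutting off and mollifying shows that the test functions form a core. The hypotheses on the symbol are that, for some $\kappa>0$ and $\omega\in[0,\pi/2)$, and all $\xi\in\R^n$,
\begin{gather*}
  \kappa\abs{\xi}\abs{v}\leq\abs{\hat D(\xi)v}\qquad\forall\ v\in\range(\hat D(\xi)),\tag{D1}\label{eq:D1}\\
  \sigma(\hat D(\xi))\subseteq S_\omega.\tag{D2}\label{eq:D2}
\end{gather*}

We collect the few standard consequences that we need (cf.\ \cite[Section~4]{HMP}). Let $\xi\neq0$. By \eqref{eq:D1}, we have $\C^N=\kernel(\hat D(\xi))\oplus\range(\hat D(\xi))$, and the non-zero eigenvalues of $\hat D(\xi)$ have modulus at least $\kappa\abs{\xi}$. Let $\hat\proj^0(\xi)$ and $\hat\proj^1(\xi)$ be the projections of this splitting, and let $\hat D^{\#}(\xi)$ be zero on the kernel and the inverse of $\hat D(\xi)$ on the range. These three matrices are Cauchy integrals of the resolvent of $\hat D(\xi)$ over locally fixed contours. Hence they are smooth in $\xi$, and they are homogeneous of degrees $0$, $0$ and $-1$. Since $v=\hat D^{\#}(\xi)^*\hat D(\xi)^*v$ for $v\in\range(\hat D(\xi)^*)$, the adjoint $D^*$ inherits \eqref{eq:D1}, and it clearly inherits \eqref{eq:D2}.

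Fix a smooth $\varphi\geq0$ with integral one and support in the unit ball. Put $\varphi_t:=t^{-n}\varphi(\cdot/t)$ and $\Phi_tf:=\varphi_t*f$. As $\abs{\partial^\alpha(1-\hat\varphi)(\xi)}\lesssim_\alpha\abs{\xi}^{1-\abs{\alpha}}$, the function $m:=(1-\hat\varphi)\hat D^{\#}$ is a Mihlin symbol. We write $\proj^0$, $\proj^1$ and $M_t$ for the multipliers with symbols $\hat\proj^0(\xi)$, $\hat\proj^1(\xi)$ and $m(t\xi)$. They commute with $\Phi_t$, and
\begin{equation}\label{eq:symbols}
\begin{aligned}
  D\proj^0=M_t\proj^0&=0,\qquad & tDM_t&=\proj^1(I-\Phi_t)\qquad&&\text{on }L^q,\\
  \proj^0D&=0, & tM_tD&=\proj^1(I-\Phi_t)&&\text{on }\domain_q(D).
\end{aligned}
\end{equation}
Indeed, on test functions these identities are read off from the symbols, and they extend by density. Since $\Phi_t\to0$ strongly in $L^q$ as $t\to\infty$, they also show that
\begin{equation*}
  \proj^0L^q=\kernel_q(D),\qquad\proj^1L^q=\overline{\range_q(D)}.
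\end{equation*}

\subsection{The operators $A$ and $AD$}
The coefficients are given by a function
\begin{equation*}\tag{A}\label{eq:A}
  A\in L^\infty(\R^n;\bddlin(\C^N)),
\end{equation*}
acting by multiplication, and $AD$ has domain $\domain_q(D)$ in $L^q$. Here is the theorem to be proved.

\begin{theorem}[Hyt\"onen--McIntosh; \cite{HM}, Theorem 2.5]\label{thm:main}
Assume \eqref{eq:A}, \eqref{eq:D0}, \eqref{eq:D1} and \eqref{eq:D2}. Let $p\in(1,\infty)$ be such that $AD$ in $L^p$ and $A^*D^*$ in $L^{p'}$ are $R$-bisectorial of angle $\omega$, and
\begin{equation}\label{eq:coercivity}
  \Norm{Au}{p}\gtrsim\Norm{u}{p}\quad\forall u\in\range_p(D),\qquad
  \Norm{A^*v}{p'}\gtrsim\Norm{v}{p'}\quad\forall v\in\range_{p'}(D^*).
\end{equation}
Then every $q$ in some open interval around $p$ has the same properties, and $AD$ has a bounded $H^\infty$-calculus of angle $\omega$ in each of these spaces $L^q$.
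\end{theorem}

The extrapolation will be proved in the following stronger form.

\begin{theorem}\label{thm:strong}
Assume \eqref{eq:A}, \eqref{eq:D0} and \eqref{eq:D1}. Let $AD$ be bisectorial of angle $\omega$ in $L^p$, and let $\Norm{Au}{p}\gtrsim\Norm{u}{p}$ on $\range_p(D)$. Then, for all $q$ in some open interval around $p$, the operator $AD$ is $R$-bisectorial of angle $\omega$ in $L^q$, and $\Norm{Au}{q}\gtrsim\Norm{u}{q}$ on $\range_q(D)$.
\end{theorem}

\begin{remark}
As a result, the conclusions of Theorem~\ref{thm:main} hold when $AD$ and $A^*D^*$ are merely bisectorial. This contains the second theorem of \cite{HM}, and shows that the weak-type $R$-bounds assumed there can be dropped. The equivalence of bisectoriality and $R$-bisectoriality appears in \cite[Theorem~5.1]{AS} for intervals already known to contain an exponent of $R$-bisectoriality; no such exponent is needed here.
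\end{remark}

\section{Beginning of the proof}\label{sec:W}

\subsection{Preparation}
We assume the hypotheses of Theorem~\ref{thm:strong}. Until Section~\ref{sec:end}, all operators act in $L^p$. Such an operator $T$ is called \emph{bounded in $L^q$} if $\Norm{Tf}{q}\lesssim\Norm{f}{q}$ for all $f\in L^p\cap L^q$; its adjoint on $L^{p'}$ is then bounded in $L^{q'}$. Likewise, a family is \emph{$R$-bounded in $L^q$} if \eqref{eq:R} holds for $f_k\in L^p\cap L^q$. The $R$-bound is subadditive and submultiplicative.

\subsection{The operator $W$}
The operator $W=\proj^0+A\proj^1$ is bounded in every $L^q$, by \eqref{eq:M}. Since $iAD$ is sectorial in the reflexive space $L^p$, we have $L^p=\kernel_p(AD)\oplus\overline{\range_p(AD)}$; see \cite[Proposition~2.1.1]{Haase}. By coercivity, the first summand is $\kernel_p(D)=\proj^0L^p$, and $A$ maps $\overline{\range_p(D)}=\proj^1L^p$ bijectively onto the second. Thus $W$ is invertible on $L^p$, and the following lemma applies to it.

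\begin{lemma}\label{lem:extrap}
Let $W\in\bddlin(L^p)$ be invertible, and bounded in every $L^q$. Then $W^{-1}$ is bounded in $L^q$ for all $q$ in an open interval $J$ containing $p$.
\end{lemma}

\begin{proof}
The adjoint satisfies the same hypotheses on $L^{p'}$, so it is enough to treat $q=p+\gamma$ with $\gamma>0$ small. Fix $1<r<p<s<\infty$, and let $q<s$. Given $f\in L^p\cap L^q$ and $\lambda>0$, put $u:=W^{-1}f$ and write
\begin{equation*}
  f=a+b,\qquad a:=W(1_{\{\abs{u}>\lambda\}}u),\qquad b:=W(1_{\{\abs{u}\leq\lambda\}}u).
\end{equation*}
At each point, either $\abs{a}\leq2\lambda$, or $\lambda<\abs{a}/2\leq\abs{b}$, or $\lambda<\abs{a}/2\leq\abs{f}$. Therefore
\begin{equation*}
  2^{-p}\abs{a}^p\leq\lambda^{p-r}\abs{a}^r+\lambda^{p-s}\abs{b}^s+1_{\{\abs{f}>\lambda\}}\abs{f}^p.
\end{equation*}
We integrate over $\R^n$, using that $W$ is bounded from below in $L^p$ and from above in $L^r$ and $L^s$:
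\begin{equation*}
  \int_{\abs{u}>\lambda}\abs{u}^p\leq C\Big(\lambda^{p-r}\int_{\abs{u}>\lambda}\abs{u}^r
   +\lambda^{p-s}\int_{\abs{u}\leq\lambda}\abs{u}^s+\int_{\abs{f}>\lambda}\abs{f}^p\Big),
\end{equation*}
with $C$ independent of $\gamma$. Next, integrate against $\gamma\lambda^{\gamma-1}\ud\lambda$ over $(0,\Lambda)$. With $u_\Lambda:=\min(\abs{u},\Lambda)$, Fubini's theorem gives
\begin{equation*}
  \int\abs{u}^pu_\Lambda^\gamma\leq C\Big(\frac{\gamma}{q-r}\int\abs{u}^ru_\Lambda^{q-r}
   +\frac{\gamma}{s-q}\int_{\abs{u}<\Lambda}\abs{u}^q+\int\abs{f}^q\Big).
\end{equation*}
The integral on the left is finite because $u\in L^p$, and it dominates each of the first two integrals on the right. For small $\gamma$, these two terms can thus be absorbed. Letting $\Lambda\to\infty$ yields $\Norm{u}{q}^q\leq2C\Norm{f}{q}^q$.
\end{proof}

This $J$ will be the interval of Theorem~\ref{thm:strong}. Note that it has been chosen without reference to any angle.

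\section{Analysis of the resolvents}\label{sec:res}

Fix $q\in J$ and $\omega'>\omega$. We show that the operators
\begin{equation*}
  R_\tau:=(I+\tau AD)^{-1}\in\bddlin(L^p),\qquad\tau\notin S_{\omega'},
\end{equation*}
are $R$-bounded in $L^q$. Constants may depend on $q$ and $\omega'$, but not on $\tau$.

\subsection{The parametrix}
For a small $\eps>0$, let
\begin{equation*}
  t:=\eps\abs{\tau},\qquad K_\tau:=\frac{t}{\tau}M_t,\qquad W_\tau:=W+K_\tau.
\end{equation*}
By \eqref{eq:M}, the family $K_\tau$ has $R$-bound $O(\eps)$ in $L^p$ and in $L^q$. We fix $\eps$ so that $W^{-1}K_\tau$ has $R$-bound at most $1/2$ in both. The Neumann series $W_\tau^{-1}=\sum_{j\geq0}(-W^{-1}K_\tau)^jW^{-1}$ then shows that $W_\tau$ is invertible on $L^p$, and that the families
\begin{equation*}
  W_\tau^{-1}\qquad\text{and}\qquad G_\tau:=(\proj^0+K_\tau)W_\tau^{-1}
\end{equation*}
are $R$-bounded in $L^q$.

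The operator $G_\tau$ inverts $I+\tau AD$ on either side, up to a term containing $\Phi_t$. Indeed, multiplying out by \eqref{eq:symbols}, we find
\begin{align*}
  (I+\tau AD)(\proj^0+K_\tau)&=W_\tau-A\Phi_t\proj^1&&\text{on }L^p,\\
  W_\tau(\proj^0+\tau D)&=I+\tau AD-\proj^1\Phi_t&&\text{on }\domain_p(D),\\
  (\proj^0+K_\tau)(\proj^0+\tau D)&=I-\proj^1\Phi_t&&\text{on }\domain_p(D).
\end{align*}
The first line, multiplied by $R_\tau$ on the left and $W_\tau^{-1}$ on the right, becomes
\begin{equation*}
  R_\tau=G_\tau+R_\tau A\Phi_t\proj^1W_\tau^{-1}.
\end{equation*}
The other two lines give $G_\tau(I+\tau AD-\proj^1\Phi_t)=I-\proj^1\Phi_t$. Multiplied by $R_\tau$ on the right, this becomes
\begin{equation*}
  R_\tau=G_\tau+(I-G_\tau)\proj^1\Phi_tR_\tau.
\end{equation*}
Substituting the former expression for $R_\tau$ into the right side of the latter, we arrive at
\begin{equation}\label{eq:formula}
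  R_\tau=G_\tau+(I-G_\tau)\proj^1\big[\Phi_tG_\tau+(\Phi_tR_\tau A\Phi_t)\proj^1W_\tau^{-1}\big].
\end{equation}
Every factor on the right is already known to be $R$-bounded in $L^q$, except for $\Phi_tR_\tau A\Phi_t$.

\subsection{The remaining term $\Phi_tR_\tau A\Phi_t$}
Here the resolvent is mollified on both sides, which turns its $L^p$ bound into a pointwise one.

\begin{lemma}\label{lem:kernel}
There is a $\delta>0$ such that, for all $\tau\notin S_{\omega'}$, $f\in L^p$ and $x\in\R^n$,
\begin{equation*}
  \abs{\Phi_tR_\tau A\Phi_tf(x)}\lesssim t^{-n}\int_{\R^n}e^{-\delta\abs{x-y}/t}\abs{f(y)}\ud y.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\eta(y):=e^{-\delta\abs{x-y}/t}$ with $\delta\in(0,1]$. This bounded Lipschitz function multiplies $\domain_p(D)$ into itself, and the commutator $[D,\eta]=-i\sum_j\hat D_j(\partial_j\eta)$ satisfies $\abs{\tau[D,\eta]}\lesssim\delta\eps^{-1}\eta$. For $g\in L^p$ and $u:=R_\tau g$, we have $\eta u=R_\tau(\eta g+\tau A[D,\eta]u)$. The bisectoriality in $L^p$ thus gives
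\begin{equation*}
  \Norm{\eta u}{p}\lesssim\Norm{\eta g}{p}+\delta\eps^{-1}\Norm{\eta u}{p}.
\end{equation*}
Fixing $\delta$ small enough, we obtain $\Norm{\eta R_\tau g}{p}\lesssim\Norm{\eta g}{p}$.

On any ball of radius $t$, the function $\eta$ is comparable to its value at the centre. Hence H\"older's and Young's inequalities show that
\begin{equation*}
  \abs{\Phi_th(x)}\lesssim\Norm{\varphi_t}{p'}\Norm{\eta h}{p},\qquad
  \Norm{\eta\Phi_tf}{p}\lesssim\Norm{\varphi_t*(\eta\abs{f})}{p}\leq\Norm{\varphi_t}{p}\Norm{\eta f}{1}.
\end{equation*}
Chaining the three estimates, with $g=A\Phi_tf$ and $h=R_\tau g$, we get
\begin{equation*}
  \abs{\Phi_tR_\tau A\Phi_tf(x)}\lesssim\Norm{\varphi_t}{p'}\Norm{\varphi_t}{p}\Norm{\eta f}{1}\eqsim t^{-n}\Norm{\eta f}{1}.\qedhere
\end{equation*}
\end{proof}

The Fourier transform of $e^{-\delta\abs{y}}$ is a multiple of the Mihlin symbol $(\delta^2+\abs{\xi}^2)^{-(n+1)/2}$. So the convolutions in Lemma~\ref{lem:kernel} are $R$-bounded in $L^q$ by \eqref{eq:M}, and the inequality \eqref{eq:R} passes to the operators $\Phi_tR_\tau A\Phi_t$ which they dominate. By \eqref{eq:formula}, the family $\{R_\tau;\tau\notin S_{\omega'}\}$ is $R$-bounded in $L^q$.

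\section{Conclusion of the proof}\label{sec:end}

\subsection{Proof of Theorem~\ref{thm:strong}}
Let $q\in J$, $\omega'>\omega$ and $\tau\notin S_{\omega'}$, and extend $W^{-1}$ and $R_\tau$ from $L^p\cap L^q$ to $L^q$ by continuity. By density, the first extension is the inverse of $W$ on $L^q$. Since $Wu=Au$ for $u\in\range_q(D)$, we have $\Norm{u}{q}\lesssim\Norm{Au}{q}$ for these $u$.

It remains to see that the second extension is the inverse of $I+\tau AD$ in $L^q$. The identity $R_\tau(I+\tau AD)u=u$ holds for test functions, and hence on $\domain_q(D)$. For $f\in L^p\cap L^q$, we have $W\tau DR_\tau f=\tau ADR_\tau f=f-R_\tau f$, that is,
\begin{equation*}
  \tau DR_\tau f=W^{-1}(f-R_\tau f).
\end{equation*}
The right side is continuous in $f\in L^q$, and $D$ is closed. Thus $R_\tau f\in\domain_q(D)$, and the identity holds, for all $f\in L^q$. Applying $W$ gives $(I+\tau AD)R_\tau f=f$. As $\omega'>\omega$ was arbitrary, $AD$ is $R$-bisectorial of angle $\omega$ in $L^q$.\qed

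\subsection{Proof of Theorem~\ref{thm:main}}
Apply Theorem~\ref{thm:strong} to $AD$ in $L^p$ and to $A^*D^*$ in $L^{p'}$. This shows that all the hypotheses of Theorem~\ref{thm:main} hold for every $q$ in an open interval around $p$.

For the last assertion we use \cite[Corollary~8.17]{HMP}, which states the following. \emph{Assume \eqref{eq:A} and \eqref{eq:D0}--\eqref{eq:D2}. If, for every exponent in an open interval, both estimates \eqref{eq:coercivity} hold and $DA$ is $R$-bisectorial of angle $\omega$, then $DA$ has a bounded $H^\infty$-calculus of angle $\omega$ for all these exponents.} By the duality of $L^q(\ell^2)$ and $L^{q'}(\ell^2)$, the operator $D^*A^*=(AD)^*$ is $R$-bisectorial of angle $\omega$ in $L^{q'}$ for all $q$ in our interval. The quoted result, applied to $A^*$ and $D^*$, gives it a bounded $H^\infty$-calculus of angle $\omega$ in these spaces. Taking adjoints, the same is true of $AD$ in $L^q$.\qed

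\begin{thebibliography}{99}

\bibitem{Arendt} W.~Arendt, Gaussian estimates and interpolation of the spectrum in $L^p$, \emph{Differential Integral Equations} \textbf{7} (1994), 1153--1168.

\bibitem{AAM} P.~Auscher, A.~Axelsson and A.~McIntosh, On a quadratic estimate related to the Kato conjecture and boundary value problems, \emph{Contemp. Math.} \textbf{505} (2010), 105--129.

\bibitem{AS} P.~Auscher and S.~Stahlhut, Remarks on functional calculus for perturbed first order Dirac operators, arXiv:1303.5047.

\bibitem{AKM} A.~Axelsson, S.~Keith and A.~McIntosh, Quadratic estimates and functional calculi of perturbed Dirac operators, \emph{Invent. Math.} \textbf{163} (2006), 455--497.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{FMP} D.~Frey, A.~McIntosh and P.~Portal, Conical square function estimates and functional calculi for perturbed Hodge--Dirac operators in $L^p$, arXiv:1407.4774.

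\bibitem{Gehring} F.~W.~Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, \emph{Acta Math.} \textbf{130} (1973), 265--277.

\bibitem{Haase} M.~Haase, \emph{The functional calculus for sectorial operators}, Birkh\"auser, 2006.

\bibitem{HV} R.~Hempel and J.~Voigt, The spectrum of a Schr\"odinger operator in $L_p(\R^\nu)$ is $p$-independent, \emph{Comm. Math. Phys.} \textbf{104} (1986), 243--250.

\bibitem{HM} T.~Hyt\"onen and A.~McIntosh, Stability in $p$ of the $H^\infty$-calculus of first-order systems in $L^p$, arXiv:1003.5456.

\bibitem{HMP} T.~Hyt\"onen, A.~McIntosh and P.~Portal, Holomorphic functional calculus of Hodge--Dirac operators in $L^p$, \emph{J. Evol. Equ.} \textbf{11} (2011), 71--105; arXiv:0907.2274.

\bibitem{KalMit} N.~Kalton and M.~Mitrea, Stability results on interpolation scales of quasi-Banach spaces and applications, \emph{Trans. Amer. Math. Soc.} \textbf{350} (1998), 3903--3922.

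\bibitem{Sneiberg} I.~Ja.~\Sneiberg, Spectral properties of linear operators in interpolation families of Banach spaces, \emph{Mat. Issled.} \textbf{9} (1974), 214--229.

\bibitem{Zafran} M.~Zafran, Spectral theory and interpolation of operators, \emph{J. Funct. Anal.} \textbf{36} (1980), 185--204.

\end{thebibliography}

\end{document}
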